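# On computing exact $p$-values of Berk-Jones and other supremum statistics in near-linear and polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p$-value of a supremum-type goodness-of-fit statistic is the probability that $n$ uniform order statistics cross a pair of boundaries. For general boundaries, the fastest known methods take $O(n^2)$ arithmetic operations in the one-sided case and $O(n^2\log n)$ in the two-sided case. We give a deterministic algorithm for arbitrary two-sided boundaries that attains relative error $\varepsilon$ in $n\,\mathrm{polylog}(n/\varepsilon)$ bit operations, however small the $p$-value. This is optimal up to the logarithmic factors. For the exact Berk-Jones statistics we go further: their finite-sample $p$-values and critical values can be computed in time polynomial in $\log n$ and the number of digits. We also show that exact evaluation for arbitrary boundaries takes $O(n^{3/2}\log^2 n)$ arithmetic operations.

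## 1. Introduction

Let $X_1,\dots,X_n$ be independent observations, and suppose we wish to test whether they were drawn from a given continuous distribution $F$. Write $U_{(1)}\le\dots\le U_{(n)}$ for the sorted values of $U_i=F(X_i)$. The Kolmogorov-Smirnov (KS) test, Higher Criticism (Donoho and Jin, 2004) and the tests of Berk and Jones (1979) all reject when some $U_{(i)}$ leaves a prescribed interval. Their $p$-values therefore have the form
$$
p=\Pr\big[\,U_{(i)}\le a_i\ \text{ or }\ U_{(i)}>b_i\ \text{ for some } i\,\big],\qquad U_i\overset{i.i.d.}{\sim}U[0,1]. \tag{1.1}
$$
The same probability gives the power of these tests and the coverage of confidence bands. For tail-sensitive statistics the limit laws are approached very slowly. One must then rely on approximations tailored to the statistic (Li and Siegmund, 2015), or compute (1.1).

General methods for doing so are of two kinds. The first handles a single boundary in $O(n^2)$ operations. Examples are the recursion of Noé and Vandewiele (1968), the iterated integration of Moscovich, Nadler and Spiegelman (2016), and the more stable method of Moscovich (2023). The second handles two boundaries. It includes the cubic methods of Steck (1971), Durbin (1971) and Noé (1972), and the $O(n^2\log n)$ method of Moscovich and Nadler (2017).

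Special structure can help. For straight boundaries one may raise a transfer matrix to a power (Marsaglia, Tsang and Wang, 2003). If the counts are confined to a band of width about $\sqrt n$, propagation inside the band costs about $n^{3/2}$. For data in $k$ categories and a fixed $p$-value, Abraham (2026) treats the KS test in time $O(kn)$. To our knowledge, however, no subquadratic method is known for a general boundary, even a single one. Moreover, the methods in common use compute $1-p$, so that small $p$-values are lost to rounding.

In this paper we determine the cost of computing (1.1), up to logarithmic factors. In Section 2 we write $p$ in terms of a triangular linear system that is well conditioned for every boundary. In Section 3 we solve this system in near-linear time. This yields $p$ with a guaranteed *relative* error, rounding included. We also give a subquadratic algorithm in exact arithmetic.

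Linear time is needed only because the boundaries must be read. In Section 4 we consider boundaries given by a formula, and in particular the $M_n$ statistics studied by Moscovich, Nadler and Spiegelman (2016). We show that their finite-sample distribution can be computed to any prescribed accuracy in time *polylogarithmic* in $n$. All the algorithms are deterministic, and the theorems are proved in the appendix.

Several ingredients are borrowed. Renewal equations for (1.1) are classical; see Durbin (1971). Block approximation of a kernel by interpolation comes from the fast multipole method (Greengard and Rokhlin, 1987; Fong and Darve, 2009), which Tausch (2007) applied to heat potentials. Merging compressed inverses comes from fast direct solvers (Martinsson and Rokhlin, 2005). A divide-and-conquer method known from programming contests counts lattice paths between integer boundaries in $O(n\log^2n)$ arithmetic operations, but it relies on equally spaced times.

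## 2. Boundary Crossing and the Renewal Equation

Passing to running maxima and minima, we may assume that $(a_i)$ and $(b_i)$ are nondecreasing. We assume $0\le a_i<b_i\le1$, since $a_i\ge b_i$ gives $p=1$. Throughout, $n\ge2$, $0<\varepsilon\le1/2$, and $C$ denotes an absolute constant that may change from line to line.

Let $N(t)=\#\{i:U_i\le t\}$. The *sites* are the pairs $x=(t_x,k_x)$ of a time and a count in the two *families*
$$
\{(a_k,k):a_k>0\}\qquad\text{and}\qquad\{(b_{k+1},k):b_{k+1}<1\}.
$$
There are at most $2n$ sites, and at most two with any given count. The path *visits* $x$ if $N(t_x)=k_x$.

**Lemma 2.1.** *Almost surely, the event in (1.1) occurs if and only if some site is visited.*

*Proof.* The inequality $U_{(i)}\le a_i$ means $N(a_i)\ge i$. At the largest such $i$ equality holds, because either $i=n$ or $N(a_i)\le N(a_{i+1})\le i$. The inequality $U_{(i)}>b_i$ means $N(b_i)\le i-1$. At the smallest such $i$ equality holds, because either $i=1$ or $N(b_i)\ge N(b_{i-1})\ge i-1$. The converse is immediate. ∎

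Write $y\prec x$ if $t_y<t_x$ and $k_y\le k_x$. The sites visited by one path form a chain in this order. Given a visit to $x$, the past and future of $N$ are independent, and the past consists of $k_x$ uniform points in $[0,t_x]$. Hence the conditional probability of an earlier visit to $y\prec x$ is
$$
B(x,y)=\binom{k_x}{k_y}u^{k_y}(1-u)^{k_x-k_y},\qquad u=t_y/t_x. \tag{2.1}
$$
Set $B(x,y)=0$ for all other pairs. Let $w(x)=\binom n{k_x}t_x^{k_x}(1-t_x)^{n-k_x}$ be the probability of visiting $x$. Let $q(x)$ be the conditional probability, given this visit, that no site was visited earlier.

**Lemma 2.2.** *We have $p=\sum_xw(x)q(x)$ and $\max_xw(x)\le p$. Furthermore,*
$$
(\mathrm{Id}+B)\,q=\mathbf 1,\qquad \|(\mathrm{Id}+B)^{-1}\|_{\infty\to\infty}\le2. \tag{2.2}
$$

*Proof.* The first two claims follow from Lemma 2.1. Decomposing by the first site visited gives $1-q(x)=\sum_yB(x,y)q(y)$. Let $R(x,y)$ be the probability, given a visit to $x$, that $y$ is the last site visited before $x$. Decomposing by this site gives $B=R+RB$. Thus $(\mathrm{Id}+B)^{-1}=\mathrm{Id}-R$, and the rows of $R$ sum to at most one. ∎

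The conditioning has placed all the smallness of $p$ in the explicit weights $w$. An *absolute* error $\delta$ in $q$ causes a *relative* error of at most $2n\delta$ in $p$.

## 3. Computing $p$-values for Arbitrary Boundaries

Suppose each $a_i$ and $b_i$ is given as $v$ or $1-v$, where $v$ is a binary floating-point number whose mantissa and exponent have at most $\ell$ bits.

**Theorem 3.1.** *Let $\lambda=\ell+\log(n/\varepsilon)$. For arbitrary boundaries, a floating-point number $\hat p$ with $|\hat p-p|\le\varepsilon p$ can be computed in $O(n\lambda^C)$ bit operations.*

No smoothness is assumed, so $B$ need not be a smooth function of the counts. It is, however, a smooth function of the counts together with the coordinates $\log(t_x/k_x)$. The algorithm groups the sites by both coordinates. At each scale, a group interacts appreciably with only a few others, and does so through a matrix of low numerical rank.

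**Remark 3.1.** Linear time is necessary, even for $\varepsilon=1/2$. Let $b_i=1$ and $c=(10n)^{-n}$, and define $a_i$ by $\binom nia_i^i=c$. Then $a_i\le1/(10n)$ and $p\le nc$. Since $\binom ni^{1/i}$ is nonincreasing, $(a_{i+1}/a_i)^i\ge c^{-1/(i+1)}\ge10n$. Raising a single $a_i$ to $a_{i+1}$ therefore gives $p\ge\Pr[N(a_{i+1})=i]\ge9nc$. So a correct deterministic algorithm must read all of $a_1,\dots,a_{n-1}$. The gap survives rounding to $\ell=O(\log n)$ bits.

**Remark 3.2.** If under an alternative the $U_i$ have a continuous distribution function $G$, the power is (1.1) with boundaries $G(a_i)$ and $G(b_i)$. Theorem 3.1 thus gives finite-sample power in near-linear time. The algorithm also returns every $w(x)q(x)$, with total error at most $\varepsilon p$. When $a_i\equiv0$, these numbers give the distribution of the number of rejections of the step-down multiple test with critical values $b_i$.

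The earlier bounds count operations in exact arithmetic. They can be improved in that model as well. As in Moscovich and Nadler (2017), we allow multiplication of polynomials by the fast Fourier transform.

**Theorem 3.2.** *For arbitrary two-sided boundaries, $p$ can be evaluated exactly with $O(n^{3/2}\log^2n)$ arithmetic operations and comparisons.*

## 4. The Exact Berk-Jones Statistics in Polylogarithmic Time

### 4.1. Regular Boundaries

The boundaries of the standard tests are analytic functions of the index, away from a few exceptional points.

**Definition 4.1.** Let $A\ge2$. The boundaries are *$A$-regular* if there is a set $E$ of at most $A$ integers, containing $0$ and $n$, with the following property. Put $m(k)=\mathrm{dist}(k,E)$ for real $k$, and let $J$ be any component of $\{k\in[0,n]:m(k)\ge A\}$.

1. Each family either has no site with count in $J$, or has a site $(\beta(k)/n,k)$ for every integer $k\in J$. In the latter case $\beta$ is real on $J$, and for every real $k\in J$ it is analytic on the disc $|z-k|\le m(k)/A$, where it satisfies $|\beta'(z)-1|\le A/\sqrt{m(k)}$.
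2. If both families are present, their functions satisfy $\beta^+(k)-\beta^-(k)\ge\sqrt{m(k)}/A$ on $J$.

The algorithm is given $n$, $A$ and $E$, and a subroutine that evaluates the sites and the functions $\beta^\pm$ at real arguments.

**Theorem 4.1.** *For $A$-regular boundaries, $p$ can be computed with absolute error $\varepsilon$ using $O((A\log(n/\varepsilon))^C)$ bit operations and subroutine calls. Each call asks for $O(\log^2(n/\varepsilon))$ binary places.*

The algorithm summarizes a long stretch of boundary by a matrix of polylogarithmic size, and merges the summaries of adjacent stretches. For a fixed length, the summary is an analytic function of the position of the stretch. So at each length only a few positions are computed, and the others are interpolated.

**Remark 4.1.** For the two-sided KS statistic at threshold $t$ we have $\beta^\pm(z)=z\pm t\sqrt n$. One may take $E=\{0,\lfloor t\sqrt n\rfloor,n-\lfloor t\sqrt n\rfloor,n\}$ and $A=\max(4,1/t)$. For one- or two-sided Higher Criticism over the full range of indices, at threshold $t\ge1$,
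$$
\beta^\pm(z)=\frac n{n+t^2}\Big(z+\frac{t^2}2\pm t\sqrt{\frac{z(n-z)}n+\frac{t^2}4}\,\Big).
$$
Differentiation shows that one may take $E=\{0,n\}$ and $A=Ct^2$.

### 4.2. The Statistics $M_n$ and Their Confidence Bands

Let $I_u(\cdot,\cdot)$ be the regularized incomplete Beta function and put $p_{(i)}=I_{U_{(i)}}(i,n+1-i)$. The exact Berk-Jones statistics are
$$
M_n^+=\min_ip_{(i)},\qquad M_n^-=\min_i(1-p_{(i)}),\qquad M_n=\min(M_n^+,M_n^-).
$$
For real $k\in[1,n]$ define $a(k)$ by $I_{a(k)}(k,n+1-k)=c$. Then $\Pr[M_n\le c]$ is (1.1) with
$$
a_i=a(i),\qquad b_i=1-a(n+1-i). \tag{4.1}
$$
In Appendix A.3 we continue $a(k)$ to complex $k$ and show that these boundaries are regular. This leads to the following result.

**Theorem 4.2.** *Let $c\in(0,1/4]$ be a ratio of two $\ell$-bit integers. The null probabilities $\Pr[M_n\le c]$ and $\Pr[M_n^\pm\le c]$ can be computed with relative error $\varepsilon$ in $O((\ell+\log(n/\varepsilon))^C)$ bit operations.*

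Each $p_{(i)}$ is uniform under the null. Hence $\Pr[M_n\le c]$ lies between $c$ and $2nc$, and is $2n$-Lipschitz in $c$. Bisection over $[\alpha/2n,\alpha]$ gives the following.

**Corollary 4.1.** *For $\alpha\le1/4$, a threshold $c$ with $|\Pr[M_n\le c]-\alpha|\le\varepsilon\alpha$ can be computed in time polynomial in $\log(n/(\alpha\varepsilon))$. The confidence band (4.1) then has coverage within $\varepsilon\alpha$ of $1-\alpha$.*

**Remark 4.2.** These are worst-case complexity bounds. We have not implemented the algorithms or optimized the logarithmic factors, and we make no claim about the sample size at which they overtake existing code. The relative guarantees concern $p$. For $1-p$ they give only absolute accuracy.

## Appendix A. Auxiliary Lemmas

We use the standard fact that $\exp$, $\log$ and $\log\Gamma$ can be evaluated in time polynomial in the precision and the length of the argument (Brent and Zimmermann, 2010, Chapter 4).

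### A.1. Poisson Weights

Let $\mathrm{Po}(d,\mu)=e^{-\mu}\mu^d/\Gamma(d+1)$.

**Lemma A.1.** *(i) For real $d,\mu\ge0$ we have $\mathrm{Po}(d,\mu)\le e^{-(\sqrt\mu-\sqrt d)^2}$. In particular, $\mathrm{Po}(d,\mu)\le e^{-\Lambda}$ whenever $|\mu-d|\ge3\sqrt{\Lambda\max(d,\Lambda)}$.*

*(ii) For complex $d,\mu$ with $|d|\ge1$, $|\arg d|\le\pi/4$ and $|\mu-d|\le|d|/2$, the function $\mathrm{Po}$ is analytic, and*
$$
|\mathrm{Po}(d,\mu)|\le Ce^{|\mu-d|^2/|d|},\qquad |\mathrm{Po}(d,d)|\ge C^{-1}|d|^{-1/2}.
$$

*Proof.* The case $d=0$ is clear. Otherwise, with $v=\mu/d-1$,
$$
\mathrm{Po}(d,\mu)=\mathrm{Po}(d,d)\,e^{-d(v-\log(1+v))}.
$$
For (i), use $\Gamma(d+1)\ge\int_d^\infty u^de^{-u}du\ge d^de^{-d}$ and $\log(1+v)\le2(\sqrt{1+v}-1)$. Note also that $|\sqrt\mu-\sqrt d|<\sqrt\Lambda$ implies $|\mu-d|<\sqrt\Lambda(2\sqrt d+\sqrt\Lambda)$. For (ii), use Stirling's formula and $|v-\log(1+v)|\le|v|^2$. ∎

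### A.2. Chebyshev Interpolation

The *disc* of an interval $[l,r]$ is the complex disc with center $(l+r)/2$ and radius $r-l$. For an interval of integers we use its convex hull. Chebyshev points and Chebyshev polynomials $T_0,T_1,\dots$ are always rescaled to the interval at hand. A variable whose interval is a single point is held fixed.

**Lemma A.2.** *Consider a product of at most four intervals, and let $f$ be analytic with $|f|\le M$ on the product of their discs. The interpolant at $D+1$ Chebyshev points per variable approximates $f$ on the product of the intervals to within $CM2^{-D}$. For any data, the Chebyshev coefficients of the interpolant are at most $16$ times the largest absolute data value.*

*Proof.* The disc contains the Bernstein ellipse with parameter $3$. In one variable the error is therefore at most $2M3^{-D}$ (Trefethen, 2013, Theorem 8.2). By the discrete cosine formula each coefficient is at most twice the largest absolute data value, so the interpolation operator has norm at most $2(D+1)$. Apply these facts one variable at a time. ∎

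### A.3. Quantiles of the Beta Distribution

Write $\nu=n+1$, and let $\Phi$ and $\varphi$ be the standard Gaussian distribution function and density.

**Lemma A.3.** *For $0<c\le1/4$, the boundaries (4.1) are $A$-regular with $E=\{0,n\}$ and $A=(C_0\log(1/c))^8$, where $C_0$ is an absolute constant.*

*Proof.* Here $\beta^-(k)=na(k)$ and $\beta^+(k)=n-\beta^-(n-k)$. Put $\kappa=C_0\log(1/c)$ and $\theta=\kappa^{-3}$. The implied constants below do not depend on $C_0$, which is taken large.

Fix a real $k$ with $m=\min(k,n-k)\ge\kappa^8$, and let $\sigma^2=k(\nu-k)/\nu\in[m/2,m+1]$. For complex $z$ with $|z-k|\le2\theta m$ we have $z=k(1+O(\theta))$ and $\nu-z=(\nu-k)(1+O(\theta))$. Define
$$
u_z(v)=\frac{ze^{v/\sigma}}{\nu-z+ze^{v/\sigma}},\qquad
g_z(v)=\nu\log\frac{\nu-z+ze^{v/\sigma}}{\nu}-\frac{zv}\sigma .
$$
For real $z$, the substitution $u=u_z(v)$ turns the $\mathrm{Beta}(z,\nu-z)$ density into a multiple of $e^{-g_z(v)}$. We have $g_z(0)=g_z'(0)=0$ and
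$$
g_z''(v)=\frac{z(\nu-z)}{k(\nu-k)}\cdot\frac{\nu^2e^{v/\sigma}}{(\nu-z+ze^{v/\sigma})^2}.
$$
For complex $|v|\le\kappa$ we have $v/\sigma=O(\theta)$. Hence $g_z''(v)=1+O(\theta)$, and
$$
g_z(v)=v^2/2+O(1/\kappa). \tag{A.1}
$$
For all real $v$ we have $g_z''(v)=g_k''(v)(1+O(\theta))$, so $\operatorname{Re}g_z$ is convex on $\mathbb R$. Together with (A.1) this gives
$$
\operatorname{Re}g_z(v)\ge\kappa|v|/3\qquad\text{for real }|v|\ge\kappa. \tag{A.2}
$$
Therefore $F_z(v)=\int_{-\infty}^ve^{-g_z}\big/\int_{-\infty}^\infty e^{-g_z}$ is analytic in $z$ and in $|v|\le\kappa$.

Let $v_0=\Phi^{-1}(c)$, so that $-\sqrt{2\log(1/c)}\le v_0\le-0.67$. Put $r=1/(10|v_0|)\le0.15$. The Gaussian tail bound gives $c\le10r\varphi(v_0)$. On the disc $|v-v_0|\le r$ we have $|\varphi(v)/\varphi(v_0)-1|\le0.13$. Integrating along the real axis to $v_0$ and then to $v$, we obtain from (A.1) and (A.2) that
$$
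|F_z(v)-\Phi(v)|\le C\kappa^{-1}\big(c+r\varphi(v_0)\big)+Ce^{-\kappa^2/3}\le C\kappa^{-1}r\varphi(v_0).
$$
Consequently $|F_z(v)-c-\varphi(v_0)(v-v_0)|\le r\varphi(v_0)/2$ on this disc.

By Rouché's theorem, $F_z(v)=c$ has exactly one root $v(z)$ in the disc. The root is simple, hence analytic in $z$. For real $z$ it is real, by uniqueness. Thus $nu_z(v(z))$ continues $\beta^-$ analytically. Since $\nu u_z(v)-z=\sigma v(1+O(\theta))$ and $|u_z(v)|\le2$,
$$
\beta^-(z)-z=\sigma v(z)(1+O(\theta))+O(1).
$$
The right side is $O(\kappa\sqrt m)$. Cauchy's estimate gives $|(\beta^-)'(z)-1|\le C\kappa^4/\sqrt m$ for $|z-k|\le\theta m$. This proves condition 1 for $\beta^-$, and by reflection for $\beta^+$.

Finally, $v(k)\le-1/2$ gives $\beta^-(k)\le k-\sigma/3$. By reflection $\beta^+(k)\ge k$, and condition 2 follows. ∎

**Lemma A.4.** *For rational $k\in[1,n]$ and $c\in(0,1/4]$, the quantile $a(k)$ can be computed to $s$ binary places in time polynomial in $s$, $\log n$ and the lengths of $k$ and $c$.*

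*Proof.* A unimodal density $f$ on $[0,1]$ with distribution function $F$ satisfies $f\ge\min(F,1-F)$. By bisection, it therefore suffices to evaluate the Beta distribution function to any precision in polynomial time. In the variable $y=\log(u/(1-u))$, this function is a ratio of two integrals
$$
\int_{-\infty}^Ye^{g(y)}dy,\qquad g(y)=ky-\nu\log(1+e^y),\qquad Y\le\infty.
$$
We compute such an integral with relative error $O(e^{-s})$.

The function $g$ is concave and $|g'|\le\nu$. At distance at least one from its mode, $|g'|\ge(1-e^{-1})k(\nu-k)/\nu\ge1/4$. Moreover, $g''(y)=-\nu/(4\cosh^2(y/2))$ changes in modulus by a bounded factor within complex distance one of any real point.

Let $M=\max_{y\le Y}g(y)$. By bisection, find an interval in $(-\infty,Y]$ on which $g\ge M-2s$ and outside which $g\le M-s$. It has length $O(s)$. By concavity, its complement contributes a fraction $O(e^{-s})$ of the integral.

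Cut the interval into $O(s)$ pieces of equal length $\rho\le1$. On each piece $g$ varies by $O(s)$, so $\rho|g'|+\rho^2|g''|=O(s)$ at the midpoint. Hence $|g-M|=O(s)$ on the disc of the piece. By Lemma A.2, a polynomial of degree $O(s)$ approximates $e^{g-M}$ on the piece to within $e^{-3s}$. Integrating these polynomials finishes the proof. ∎

## Appendix B. Proofs of Theorems

A *dyadic interval* is a set of integers $[r2^s,(r+1)2^s)$, and $|I|$ denotes the number of elements of $I$.

### B.1. Proof of Theorem 3.1

Let $\eta=\varepsilon/(100n^2)$ and $\Lambda=\lceil C_2\lambda\rceil$. The proof uses two large constants: $C_1$ is chosen first, and then $C_2$. We construct a matrix $\hat B$ that is entrywise within $\eta$ of $B$, and solve (2.2) with $\hat B$ in place of $B$.

**Step 1: partitioning the pairs of counts.** Write $k=k_x$ and $j=k_y$. The $O(n\Lambda)$ entries with $j<\Lambda$ or $0\le k-j<\Lambda$ are computed individually from (2.1).

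Call a product $I\times J$ of dyadic intervals of common size $s$ *separated* if $\min I-\max J\ge\max(\Lambda,16s)$. The maximal separated squares partition the pairs with $k-j\ge\Lambda$. The parent of a maximal square is not separated, so $\min I-\max J<\max(\Lambda,32s)+2s$. Hence each dyadic interval is a side of $O(1)$ maximal squares.

Next, partition $[\Lambda,n]$ into $O(\log n)$ integer intervals $J'$ with $|J'|\le\min J'/16$. Intersect the squares with the strips $[0,n]\times J'$. The remaining pairs $(k,j)$ are now partitioned into rectangles $I\times J$. With $j_0=\min J$ and $d_0=\min I-\max J$, each rectangle satisfies
$$
j_0,d_0\ge\Lambda,\qquad |I|\le d_0/16,\qquad |J|\le\min(j_0,d_0)/16. \tag{B.1}
$$
Every integer lies in a side of $O(\log^2n)$ rectangles.

**Step 2: the kernel on one rectangle.** Let $\xi_x=\log(t_x/k_x)$, $\delta=\xi_y-\xi_x$ and $d=k-j$. Then $B(x,y)$ is given by (2.1) with $u=\min(1,(j/k)e^\delta)$. This expression is $n$-Lipschitz in $\delta$. We may therefore round all the $\xi_x$ to $O(\lambda)$ bits, changing each entry by at most $\eta/3$.

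For $u<1$, the entry equals
$$
\mathcal B(k,j,\delta)=\frac{\mathrm{Po}(j,j+\omega)\,\mathrm{Po}(d,d-\omega)}{\mathrm{Po}(k,k)},\qquad\omega=j(e^\delta-1).
$$
Let $h$ be $C_1\sqrt\lambda\,\min(j_0^{-1/2},d_0^{1/2}/j_0)$, rounded down to a power of two. Then
$$
\tfrac14C_1^2\lambda\le j_0h^2+\frac{j_0^2h^2}{d_0}\le2C_1^2\lambda,\qquad h\le\frac{C_1}{\sqrt{C_2}}\min\Big(1,\frac{d_0}{j_0}\Big). \tag{B.2}
$$

Let $k$ and $j$ range over the discs of $I$ and $J$, and let $\delta$ be complex with $|\delta|\le3h$. By (B.1), $|j-j_0|\le j_0/10$ and $|d-d_0|\le d_0/5$. For $C_2$ large, (B.2) gives $|\omega|\le7j_0h\le\min(|j|,|d|)/2$. By Lemma A.1(ii), $\mathcal B$ is analytic on this set and
$$
|\mathcal B|\le C\sqrt n\,\exp\big(|\omega|^2/|j|+|\omega|^2/|d|\big)\le e^{O(\lambda)}. \tag{B.3}
$$

Now take integers $k\in I$ and $j\in J$, and $\delta=\pm h$. Then $|\omega|\ge j_0h/2$, and Lemma A.1 with (B.2) gives
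$$
\mathcal B\le C\sqrt n\,\exp\Big(-\frac{\omega^2}{5j}-\frac{\omega^2}{5d}\Big)\le\eta/3
$$
for $C_1$ large. The binomial probability (2.1) is unimodal in $u$, with its mode at $\delta=0$. So every entry with $|\delta|\ge h$ is at most $\eta/3$.

Group the sites on each side of the rectangle into *buckets*, according to the interval $[ih,(i+1)h)$ that contains $\xi$. If the bucket numbers of $x$ and $y$ differ by at least two, set $\hat B(x,y)=0$. Otherwise $|\delta|\le3h$ on the discs of the two bucket intervals. By (B.3) and Lemma A.2, there is then an approximation
$$
\hat B(x,y)=\sum_{r,s,r',s'\le D}\gamma_{rsr's'}\,T_r(k_x)T_s(\xi_x)\,T_{r'}(k_y)T_{s'}(\xi_y) \tag{B.4}
$$
with error at most $\eta/3$ and degree $D=O(\lambda)$. Its coefficients are bounded by $e^{O(\lambda)}$. In $\lambda^{O(1)}$ bit operations they can be computed accurately enough to add at most $\eta/3$ to the error.

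**Step 3: forward substitution.** Process the sites by increasing count, and by increasing time within a count. At site $x$, compute
$$
\hat q(x)=1-\sum_y\hat B(x,y)\hat q(y).
$$
For each rectangle and each nonempty bucket on its $J$ side, maintain the $(D+1)^2$ moments $\sum_y\hat q(y)T_{r'}(k_y)T_{s'}(\xi_y)$. Store them in a search tree indexed by bucket number. All counts in $J$ precede all counts in $I$, so the moments are complete when they are first needed.

By (B.4), the contribution of a rectangle to $\hat q(x)$ is determined by the moments of at most three buckets. Each site reads from and updates $O(\log^2n)$ rectangles. The total is $n\lambda^{O(1)}$ operations.

**Step 4: the error.** Suppose inductively that $|\hat q(y)|\le2$ at all sites before $x$. The expression for $\hat q(x)$ is a sum of $e^{O(\lambda)}$ products of boundedly many factors, each of size at most $e^{O(\lambda)}$. So $O(\lambda)$-bit arithmetic evaluates it to within $\eta$.

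On the sites up to and including $x$ we then have $(\mathrm{Id}+B)\hat q=\mathbf 1+e$, with $\|e\|_\infty\le4n\eta+\eta\le5n\eta$. Since $B$ is triangular, Lemma 2.2 gives $|\hat q(x)-q(x)|\le10n\eta$. In particular $|\hat q(x)|\le2$, which completes the induction. It follows that
$$
\sum_xw(x)\,|\hat q(x)-q(x)|\le2n\cdot p\cdot10n\eta=\varepsilon p/5 .
$$

Finally, each $\log w(x)$ has size at most $e^{O(\lambda)}$ and can be computed to $O(\lambda)$ binary places. Choose a power of two $w_*$ within a factor two of $\max_xw(x)$, and compute each $w(x)/w_*$ to within $\eta$. Output $w_*\sum_x(w(x)/w_*)\hat q(x)$. The additional error is at most $8n\eta p\le\varepsilon p/5$. ∎

### B.2. Proof of Theorem 3.2

We use three standard operations, each of which costs $O(n\log^2n)$ (von zur Gathen and Gerhard, 2013, Chapters 9 and 10):

- reducing a polynomial of degree $O(n)$ modulo several polynomials of total degree $O(n)$;
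- adding proper rational functions whose denominators have total degree $O(n)$;
- expanding such a sum as a power series to order $n$.

List the sites by time, breaking ties by count, and let $\gamma(x)=q(x)t_x^{k_x}/k_x!$. Multiplying (2.2) by $t_x^{k_x}/k_x!$ gives
$$
\gamma(x)=\frac{t_x^{k_x}}{k_x!}-\sum_{y\prec x}\gamma(y)\frac{(t_x-t_y)^{k_x-k_y}}{(k_x-k_y)!}
=[z^{k_x}]\;e^{t_xz}\Big(1-\sum_{y\text{ listed before }x}\gamma(y)z^{k_y}e^{-t_yz}\Big).
$$
As in Moscovich (2023), we work in batches. Each batch consists of at most $s=\lceil\sqrt n\,\rceil$ consecutive sites, and the counts of each family within it are consecutive integers. We maintain
$$
\Psi(z)=1-\sum_y\gamma(y)z^{k_y}e^{-t_yz}\pmod{z^{n+1}},
$$
where $y$ runs over the earlier batches. A batch is processed in three steps.

First we compute the contribution of the earlier batches. For each family, let $k^*$ be its largest count in the batch, and put $P(u)=\sum_{r\le k^*}\Psi_{k^*-r}u^r/r!$. Then
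$$
[z^{k_x}]\,e^{t_xz}\Psi(z)=P^{(k^*-k_x)}(t_x),\qquad 0\le k^*-k_x<s.
$$
Reduce $P$ modulo the polynomials $(u-t_x)^s$, whose total degree is at most $s^2=O(n)$. Each required derivative is read from its remainder in $O(s)$ operations.

Second, we subtract the contributions from within the batch by forward substitution, in $O(s^2\log n)$ operations.

Third, we update $\Psi$. For each family, factor out the smallest power of $z$. This leaves a sum of at most $s$ terms $\gamma(y)z^{i_y}e^{-t_yz}$ with $i_y<s$. The linear map $z^r/r!\mapsto v^r$ sends $z^ie^{-tz}$ to $i!\,v^i/(1+tv)^{i+1}$. The denominators have total degree at most $s^2$. We add these rational functions, expand to order $n$ and invert the map.

There are $O(\sqrt n)$ batches, each costing $O(n\log^2n)$. Lemma 2.2 then gives $p$. ∎

### B.3. Proof of Theorem 4.1

Set
$$
\Lambda=C_1\log^2(n/\varepsilon),\qquad\eta=e^{-\Lambda},\qquad W=\lceil C_2A^2\Lambda^2\rceil,\qquad D=\lceil C_2\Lambda\rceil,
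$$
with large constants $C_1$ and $C_2$. The exponents in the bounds $n^C$ below do not depend on these two constants.

**The Poisson form.** Rescale time by $\tau_x=nt_x$, and add the sites $o=(0,0)$ and $e=(n,n)$. Let $K(x,y)=\mathrm{Po}(k_x-k_y,\tau_x-\tau_y)$ for $y\prec x$, and $K(x,y)=0$ otherwise. Let $H(x,y)$ be the probability that $x$ is the next site visited by a unit-rate Poisson process started at $y$. Then $K=H+KH$, so
$$
G:=(\mathrm{Id}+K)^{-1}=\mathrm{Id}-H. \tag{B.5}
$$
This identity holds for any finite set of sites, so the entries of any such inverse lie in $[-1,1]$. Conditioned on visiting $e$, the Poisson process is the rescaled path $N$. By Lemma 2.1,
$$
1-p=-G(e,o)/\mathrm{Po}(n,n). \tag{B.6}
$$

**Cells and summaries.** Let $I$ be an interval of counts. Its *cells* are the maximal dyadic intervals $Z\subseteq I$ that satisfy
$$
|Z|=1\qquad\text{or}\qquad W|Z|\le\mathrm{dist}\big(Z,\,E\cup(\mathbb Z\setminus I)\big).
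$$
The cells partition $I$. There are $O(AW)$ of each size, hence $O(AW\log n)$ in all, and they can be listed by recursive bisection. If $I'\subseteq I$, every cell of $I'$ lies in a cell of $I$.

On a cell with $|Z|\ge2$ we have $m\ge W|Z|$. Each family is therefore either absent from $Z$ or present throughout it. In the latter case, Definition 4.1 gives
$$
|\beta'(z)-1|\le\tfrac12|Z|^{-1/2}\qquad\text{within distance }|Z|\text{ of the hull of }Z. \tag{B.7}
$$

Let $V_I$ be the matrix whose rows are indexed by the sites with counts in $I$, and whose columns are the following functions. A singleton cell contributes the indicator of each of its sites. A larger cell contributes, for each family present, the polynomials $T_0(k),\dots,T_D(k)$ on that cell and family, extended by zero.

There are $O(AWD\log n)$ columns. We may assume that this bound is at most $n$. Otherwise $n$ is itself polynomial in $A\log(n/\varepsilon)$, and we invert $\mathrm{Id}+K$ directly.

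Let $G_I$ be the inverse (B.5) for the sites with counts in $I$. The *summary* of $I$ is
$$
S_I=V_I^{\mathsf T}G_IV_I .
$$
Its entries are $O(n^2)$. All matrix errors below are measured entrywise.

**Lemma B.1 (merging).** *Let $I=I_1\cup I_2$, with $I_1$ immediately to the left of $I_2$. Given $S_{I_1}$ and $S_{I_2}$ to within $\delta\le1$, one can compute $S_I$ to within $n^C(\delta+\eta)$, at cost polynomial in $A\Lambda$.*

*Proof.* Let $K_{21}$ be the block of $K$ with rows in $I_2$ and columns in $I_1$. We first find a matrix $X$, with entries $O(1)$, such that $V_{I_2}XV_{I_1}^{\mathsf T}$ is within $\eta$ of $K_{21}$.

Fix a cell of $I_1$, a cell of $I_2$, and one family (or one site) in each. If both cells are singletons, compute the entry directly. Otherwise let $s\ge2$ be the larger cell size. Consider $d=k_x-k_y$ and $\mu=\tau_x-\tau_y$ as analytic functions on the product of the two discs, and let $d_*,\mu_*$ be their values at the centers. The definition of cells and (B.7) give
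$$
d_*\ge Ws,\qquad|d-d_*|\le2s,\qquad|(\mu-d)-(\mu_*-d_*)|\le\sqrt s .
$$
There are two cases. They overlap, so approximate values suffice to select one.

If $|\mu_*-d_*|\ge6\sqrt{\Lambda d_*}$, then $|\mu-d|\ge3\sqrt{\Lambda\max(d,\Lambda)}$ at all pairs of sites. By Lemma A.1(i) every entry is at most $\eta$; entries with $\mu\le0$ vanish. We use the zero approximation.

If $|\mu_*-d_*|\le7\sqrt{\Lambda d_*}$, then $|\mu-d|\le8\sqrt{\Lambda d_*}\le|d|/2$ on the discs. By Lemma A.1, $\mathrm{Po}(d,\mu)$ is analytic and bounded by $e^{C\Lambda}$ there, and it lies in $[0,1]$ at real points. It equals $K$ at pairs of sites, since there $\mu>0$. Lemma A.2 supplies the required block of $X$.

Next, each column of $V_I$ restricts, on any cell of $I_1$ or $I_2$, to a polynomial of degree at most $D$ bounded by one. Hence $V_I=\mathrm{diag}(V_{I_1},V_{I_2})\,Y$ for an explicit matrix $Y$ with entries $O(1)$. Block inversion gives
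$$
G_I=\begin{pmatrix}G_{I_1}&0\\-G_{I_2}K_{21}G_{I_1}&G_{I_2}\end{pmatrix}.
$$
Therefore, up to an error of $n^C\eta$,
$$
S_I=Y^{\mathsf T}\begin{pmatrix}S_{I_1}&0\\-S_{I_2}XS_{I_1}&S_{I_2}\end{pmatrix}Y .
$$
All dimensions and entries here are at most $n^C$, so input errors grow by a factor of at most $n^C$. The function $\mathrm{Po}$ is Lipschitz at the real arguments used. Hence $O(\Lambda)$ binary places suffice, both for the subroutine and for the arithmetic. ∎

Merging alone would take $n$ steps. The next lemma avoids this.

**Lemma B.2 (doubling).** *Let $Z=[k_0,k_0+L)$ be a cell of $[0,n]$. Its summary $S_Z$ can be computed to within $n^{C\log n}\eta$, at cost polynomial in $A\Lambda$.*

*Proof.* For $L=1$ there are at most two sites, so assume $L\ge2$.

*Separating the families.* Take two sites with counts in $Z$, from different families, with count difference $d\ge0$ and time difference $\mu$. Condition 2 of Definition 4.1 and (B.7) give
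$$
|\mu-d|\ge\sqrt{WL}/A-\sqrt L\ge3\Lambda\sqrt L .
$$
By Lemma A.1(i), the corresponding entry of $K$ is at most $\eta$. Deleting all such entries leaves a direct sum of two matrices of the form $\mathrm{Id}+K$. By (B.5) and the resolvent identity, the deletion changes $G_Z$ and $S_Z$ by at most $n^C\eta$. It therefore suffices to treat one family, with function $\beta$.

*Shifted summaries.* Let $s\in\{1,2,4,\dots,L\}$, and let $k$ be a real number in $J_s=[k_0,k_0+L-s]$. Consider the sites
$$
(\beta(k+r),\,r),\qquad r=0,\dots,s-1.
$$
Let $S_s(k)$ be their summary, formed with the cells of $[0,s)$ and an empty exceptional set. The matrix $V$ in this summary does not depend on $k$. Since $K$ depends on the counts only through their differences, and $Z$ is dyadic and disjoint from $E$, the summary we need is $S_L(k_0)$.

The bound (B.7) for $Z$ implies the same bound for all the smaller shifted cells. It was the only property of $\beta$ used in Lemma B.1. That lemma therefore computes $S_{2s}(k)$ from $S_s(k)$ and $S_s(k+s)$.

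*Analytic dependence on the position.* By (B.5), the off-diagonal entry of $G$ between the counts $r'<r$ of the shifted sites is
$$
-\sum_{(j_i)}\ \prod_{i=r'}^{r-1}\mathrm{Po}\big(j_i,\mu_i(k)\big),\qquad\mu_i(k)=\beta(k+i+1)-\beta(k+i).
$$
The sum runs over the nonnegative integer vectors with total $r-r'$ in which no nonempty proper initial segment has sum equal to its length. This finite set does not depend on $k$.

For $z$ in the disc of $J_s$, (B.7) gives $|\mu_i(z)-1|\le\frac12L^{-1/2}$. Moreover, for $|\mu-1|\le1/2$,
$$
\sum_{j\ge0}|\mathrm{Po}(j,\mu)|=e^{|\mu|-\operatorname{Re}\mu}=\exp\frac{(\operatorname{Im}\mu)^2}{|\mu|+\operatorname{Re}\mu}\le e^{|\mu-1|^2}.
$$
Each entry of $G$ is thus analytic on the disc and bounded by $e^{1/4}$. So the entries of $S_s(z)$ are analytic and bounded by $2L^2$. By Lemma A.2, if $S_s$ is known to within $\delta$ at the $D+1$ Chebyshev points of $J_s$, then it is known to within $n^C(\delta+\eta)$ on all of $J_s$.

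*The recursion.* Start from $S_1\equiv(1)$. For each Chebyshev point $k$ of $J_{2s}$, both $k$ and $k+s$ lie in $J_s$. Interpolate $S_s$ at these two points and merge. Each doubling takes at most $D+1$ merges, and turns an error $\delta$ into at most $n^C(\delta+\eta)$. After $\log_2L$ doublings we reach $J_L=\{k_0\}$. ∎

To finish, apply Lemma B.2 to each of the $O(AW\log n)$ cells of $[0,n]$. Merge the results along a balanced binary tree, whose depth is $O(\log n)$. This gives $S_{[0,n]}$ to within $n^{C\log n}\eta$. For $C_1$ large, this error and all the intermediate ones are below $\frac12\varepsilon\,\mathrm{Po}(n,n)<1$.

The counts $0$ and $n$ are singleton cells, so $G(e,o)$ is an entry of $S_{[0,n]}$. The theorem now follows from (B.6). ∎

### B.4. Proof of Theorem 4.2

By Lemma A.3, the boundaries (4.1) are $A$-regular with $A=O(\ell^8)$. They remain so when either family is removed, which covers $M_n^\pm$. Lemma A.4 implements the subroutine in polynomial time. Each of the three probabilities is at least $c\ge2^{-\ell}$. Applying Theorem 4.1 with absolute error $\varepsilon c$ therefore gives relative error $\varepsilon$. ∎
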